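\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}

\title[Uniform asymptotics of Bergman kernels]
{A short proof of the uniform asymptotics of Bergman kernels
for positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Ma and Nguy\^en estimated the Bergman kernel of the powers $L^p$
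of a positive line bundle on the diagonal, with an error of order $1/p$
that is explicit in the metric and in the lower bound of its curvature.
We give a short proof of their theorem, with smaller exponents and for
metrics of class $\Cc^4$. The upper and lower bounds both come from
Pythagoras' theorem applied to one explicit non-holomorphic section.
The only non-elementary tool is H\"ormander's $L^2$-estimate.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32A25 (32L05, 32U15).

\section{Introduction}\label{s:intro}

Let $X$ be a projective manifold of dimension $n$ with a smooth K\"ahler
form $\theta$. Let $L$ be an ample line bundle on $X$, and $h_0$ a smooth
Hermitian metric on $L$ with positive first Chern form $\omega_0$.
When a singular semi-positive metric on $L$ is regularized, the
derivatives of the approximating metrics blow up and their curvature may
degenerate. To use Bergman kernel asymptotics for such metrics, one has
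to know how the error depends on these two effects. This is the question
treated by Dinh, Ma and Nguy\^en in \cite{DMN}, whose notation we keep.

Let $h=e^{-2\phi}h_0$ be a metric with weight $\phi$ of class $\Cc^4$.
Its first Chern form is $\omega=\omega_0+\ddc\phi$, where
$\ddc=\frac{\sqrt{-1}}{\pi}\partial\dbar$. We assume that
\begin{equation}\label{e:pos}
\omega\geq\zeta\theta\qquad\text{with}\quad 0<\zeta\leq1 .
\end{equation}
Sections of $L^p$ are measured pointwise with $h^{\otimes p}$, and
globally by
\[
\|s\|^2:=\int_X|s|^2\,\theta^n/n!\,.
\]
We write $\langle\cdot,\cdot\rangle$ for the corresponding inner product
and $P_p$ for the orthogonal projection onto $H^0(X,L^p)$. On the
diagonal, the kernel of $P_p$ is the function
\begin{equation}\label{e:bergman}
P_p(x,x)=\sum_j|s_j(x)|^2,
\end{equation}
where $\{s_j\}$ is any orthonormal basis of $H^0(X,L^p)$. Finally, we put
$|\cdot|_k:=1+\|\cdot\|_{\Cc^k}$.

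Our main result is the following quantitative form of Tian's theorem
\cite{Tian}. For a fixed smooth metric a complete expansion is known, see
\cite{BBS,Catlin,DLM,Zelditch} and the book \cite{MM}.

\begin{theorem}\label{t:main}
There are constants $\delta>0$ and $c>0$, depending only on
$(X,\theta,L,h_0)$, with the following property. If $\phi$ is of class
$\Cc^4$ and satisfies \eqref{e:pos}, then for all integers
$p>\delta/\zeta$ and all $x\in X$,
\begin{equation}\label{e:main}
\Big|p^{-n}P_p(x,x)-\frac{\omega(x)^n}{\theta(x)^n}\Big|
\leq c\,|d\phi|_3^{\,n+2}\,\zeta^{-3}\,p^{-1}.
\end{equation}
\end{theorem}

The main theorem of \cite{DMN} follows at once.

\begin{corollary}[{\cite[Theorem 1.1]{DMN}}]\label{c:DMN}
There are $\delta>0$, $c>0$ and, for each integer $l\geq1$, a constant
$c_l>0$ such that, for $\phi$ of class $\Cc^{n+6}$ satisfying
\eqref{e:pos}, $p\zeta>\delta$ and $x\in X$,
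\begin{equation}\label{e:DMN}
\begin{split}
\Big|p^{-n}P_p(x,x)-\frac{\omega(x)^n}{\theta(x)^n}\Big|
\leq{}& c\,|d\phi|_{n+5}^{2n+8}\,|\omega|_0^{4n+20}\,
|d\phi|_{n+2}^{2n+2}\,\zeta^{-2n-10}p^{-1}\\
&+c_l\,|\omega|_n^{2n+2}\big(|d\phi|_2\,\zeta^{-1}\big)^{6n+6+3l}p^{-l}.
\end{split}
\end{equation}
\end{corollary}

Indeed, every $|\cdot|_k$ is at least $1$,
$|d\phi|_3\leq|d\phi|_{n+5}$ and $\zeta\leq1$. So the right-hand side of
\eqref{e:main} is bounded by the first term on the right of
\eqref{e:DMN}, and the second term is not needed.

The proof in \cite{DMN} uses finite propagation speed, rescaled
resolvents, and commutator and Sobolev estimates. It also yields a
near-diagonal expansion and bounds for derivatives, which we do not
consider. The elementary argument closest to ours is that of Berndtsson
\cite[Section 2]{Be03}, made uniform in the metric by Coman, Ma and
Marinescu \cite[Theorem 1.3]{CMM}. There the upper bound comes from a
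sub-mean value inequality. The lower bound is proved separately: a peak
section is corrected by solving a $\dbar$-equation, and the value of the
correction at $x$ has to be controlled. The estimate in \cite{CMM} needs
only three derivatives of the metric, but it gives the rate $p^{-1/9}$,
so it does not imply \eqref{e:DMN}. See also \cite{Zhou} for convergence
rates obtained with peak sections, and \cite{BD} for two-sided bounds, up
to constant factors, that involve only bounds on the curvature.

We replace the two arguments by one identity. We write down a section
$g$, not holomorphic, which represents the evaluation at $x$
\emph{exactly}, up to a positive factor $a$. Then
\[
a^2P_p(x,x)=\|g\|^2-\|g-P_pg\|^2 .
\]
The first term is a Gaussian integral, and the second is bounded by
H\"ormander's estimate. The relative size of $g-P_pg$ is only
$O(p^{-1/2})$, but it enters through its square, and this gives the rate
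$1/p$. No pointwise estimate of $g-P_pg$ is required, and neither are
normal coordinates.

The ingredients have a history. Comparing an explicit reproducing kernel
with the orthogonal one goes back to Kerzman and Stein \cite{KS}. Local
reproducing kernels for $L^p$ are the starting point of Berman,
Berndtsson and Sj\"ostrand \cite{BBS}, who then add an amplitude to make
them almost holomorphic; our $g$ is a crude kernel of this kind, left
uncorrected. Bounding $\|g\|^2-\|P_pg\|^2$ by H\"ormander's estimate is a
familiar device, used for instance in \cite{Be09}. The choice of frame
below and the cancellation of odd terms are standard. What we add is the
observation that these suffice for \eqref{e:main}.

In Section \ref{s:local} we construct $g$ and prove the identity. In
Section \ref{s:uniform} we estimate its terms and deduce Theorem
\ref{t:main}. The letter $c$ denotes positive constants, not always the
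same, which are independent of $\phi$, $\zeta$, $p$ and $x$.

\section{Localization at a point}\label{s:local}

We use the $L^2$-estimate of H\"ormander \cite{Ho} in the following form,
which is \cite[Th\'eor\`eme 5.1]{De} applied to $F\otimes K_X^*$; see
also \cite[Theorem 2.5]{CMM}. Here $\Ric(\theta)$ is the Ricci form, and
forms are measured with $\theta$.

\begin{theorem}[H\"ormander, Demailly]\label{t:L2}
Let $F$ be a holomorphic line bundle on $X$ with a Hermitian metric $h^F$
of class $\Cc^2$. Assume that
$c_1(F,h^F)+\frac1{2\pi}\Ric(\theta)\geq\gamma\theta$ for a constant
$\gamma>0$. Then for every $\dbar$-closed $L^2$ form $\beta$ of bidegree
$(0,1)$ with values in $F$, there is an $L^2$ section $u$ of $F$ with
$\dbar u=\beta$ and $\|u\|^2\leq C\gamma^{-1}\|\beta\|^2$, where $C$
depends only on $n$.
\end{theorem}

Choose $\delta>0$ with $\frac1{2\pi}\Ric(\theta)\geq-\frac\delta2\theta$.
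If $p\zeta>\delta$, the theorem applies to $F=L^p$ with
$\gamma=p\zeta/2$. For a section $g$ of class $\Cc^1$ and
$\beta=\dbar g$, the section $g-u$ is holomorphic, so
$\|g-P_pg\|\leq\|u\|$. Hence
\begin{equation}\label{e:hormander}
\|g-P_pg\|^2\leq\frac{c}{p\zeta}\,\|\dbar g\|^2
\qquad\text{when }p\zeta>\delta .
\end{equation}

Fix once and for all finitely many holomorphic charts, each with a
holomorphic frame of $L$, whose images contain the closed ball of radius
$2$ and whose open unit balls cover $X$. Let $x\in X$. Translating a
chart whose unit ball contains $x$, we get coordinates $z$ centered at
$x$ on the unit ball $\B\subset\C^n$, in which $\theta$ and $h_0$ are
controlled uniformly in $x$. Put
\[
M:=|d\phi|_3\geq1 .
\]

If $\sigma_0$ is the given frame, the derivatives of
$\psi:=-\log|\sigma_0|_h^2$ of orders $1$ to $4$ are bounded on $\B$ by
$cM$. Taylor's formula gives
\[
\psi=2\operatorname{Re}q+Q+E,\qquad
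Q(z):=\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\overline z_k}(0)
\,z_j\overline z_k ,
\]
where $q$ is a holomorphic polynomial of degree at most $2$ and
\[
|E|\leq cM|z|^3,\qquad |dE|\leq cM|z|^2,\qquad
|E(z)+E(-z)|\leq cM|z|^4 .
\]
The last bound holds because the cubic Taylor term is odd. The frame
$\sigma:=e^q\sigma_0$ satisfies $|\sigma|_h^2=e^{-Q-E}$; in particular
$|\sigma(x)|_h=1$. Similarly, write $\theta^n/n!=e^{-v}\,dm$, where $m$
is the multiple of Lebesgue measure for which $v(0)=0$. Then
\[
|v|\leq c|z|,\qquad |dv|\leq c,\qquad |v(z)+v(-z)|\leq c|z|^2 .
\]
We collect both errors in a single function, and introduce two functions
on $\C^n$ to measure it:
\[
R:=pE+v,\qquad A:=1+pM|z|^2,\qquad w:=|z|A .
\]
Since $|z|^2A\leq w^2$, we have on $\B$
\begin{equation}\label{e:R}
|R|\leq cw,\qquad |dR|\leq cA,\qquad |R(z)+R(-z)|\leq cw^2 .
\end{equation}

Let $\lambda_1,\dots,\lambda_n\in[\zeta,cM]$ be the eigenvalues of
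$\omega(x)=\frac{\sqrt{-1}}{2\pi}\partial\dbar Q$ with respect to
$\theta(x)$. In suitable linear coordinates $\xi$, with
$c^{-1}|z|\leq|\xi|\leq c|z|$, the measure $m$ is Lebesgue measure and
$Q=\pi\sum\lambda_j|\xi_j|^2$. Therefore
\[
d\mu:=D\,e^{-pQ}\,dm,\qquad\text{where}\quad
D:=p^n\lambda_1\cdots\lambda_n=p^n\,\frac{\omega(x)^n}{\theta(x)^n},
\]
is a Gaussian probability measure on $\C^n$. Our goal is to compare
$P_p(x,x)$ with $D$. By construction,
\begin{equation}\label{e:density}
|\sigma^{\otimes p}|^2\,\theta^n/n!=D^{-1}e^{-R}\,d\mu
\qquad\text{on }\B .
\end{equation}

Fix a smooth function $\rho:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$
and to $0$ on $[3/4,\infty)$, and set $\chi:=\rho(w)$. This function is
smooth and radial. It has compact support in $\B$ because $w\geq|z|$.
Using $|dw|\leq3A$ and \eqref{e:R}, we get
\begin{equation}\label{e:chi}
0\leq1-\chi^2\leq4w^2,\qquad |d\chi|\leq cA,\qquad
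|R|\leq c\ \text{ on }\supp\chi .
\end{equation}
Define
\[
g:=D\,\chi\,e^{R}\,\sigma^{\otimes p}\qquad\text{and}\qquad
a:=\int\chi\,d\mu\in(0,1].
\]
Extended by zero, $g$ is a section of $L^p$ over $X$ of class $\Cc^4$.
The factor $e^R$ is there to cancel the factor $e^{-R}$ in
\eqref{e:density}.

\begin{proposition}\label{p:identity}
For every $p\geq1$,
\begin{equation}\label{e:identity}
a^2P_p(x,x)=\|g\|^2-\|g-P_pg\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $s\in H^0(X,L^p)$ and write $s=f\sigma^{\otimes p}$ on $\B$. The
measure $\chi\mu$ is invariant under the rotations
$z\mapsto e^{\sqrt{-1}\,t}z$, and the mean of $f$ over each orbit is
$f(0)$. So \eqref{e:density} gives
\[
\langle s,g\rangle=\int f\chi\,d\mu=a\,f(0).
\]
Thus $|\langle s,g\rangle|=a|s(x)|$. By \eqref{e:bergman},
\[
\|P_pg\|^2=\sum_j|\langle s_j,g\rangle|^2=a^2P_p(x,x),
\]
and Pythagoras' theorem concludes the proof.
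\end{proof}

\section{Uniform estimate on the diagonal}\label{s:uniform}

We now estimate the terms of \eqref{e:identity} by means of the quantity
\[
\varepsilon:=M^2\zeta^{-3}p^{-1},
\]
which is not assumed to be small. Since $\lambda_j\geq\zeta$, the change
of variables $\xi_j\mapsto\xi_j/\sqrt{p\lambda_j}$ shows that
$\int|z|^{2k}d\mu\leq c(p\zeta)^{-k}$ for $k=1,2,3$. As
$A^2\leq2+2p^2M^2|z|^4$ and $\zeta\leq1\leq M$, it follows that
\begin{equation}\label{e:moments}
\int w^2\,d\mu\leq c\varepsilon\qquad\text{and}\qquad
\frac1{p\zeta}\int A^2\,d\mu\leq c\varepsilon .
\end{equation}

\begin{proposition}\label{p:three}
If $p\zeta>\delta$, then
\[
0\leq1-a^2\leq c\varepsilon,\qquad
\big|\,\|g\|^2-D\,\big|\leq c\varepsilon D,\qquad
\|g-P_pg\|^2\leq c\varepsilon D .
\]
\end{proposition}

\begin{proof}
By \eqref{e:chi} and \eqref{e:moments},
\[
1-a^2\leq2(1-a)\leq2\int(1-\chi^2)\,d\mu\leq c\varepsilon .
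\]

Next, \eqref{e:density} gives $\|g\|^2=D\int\chi^2e^R\,d\mu$. Hence
\[
D^{-1}\|g\|^2-1=\int(\chi^2-1)\,d\mu+\int\chi^2R\,d\mu
+\int\chi^2(e^R-1-R)\,d\mu .
\]
Since $\chi$ and $\mu$ are invariant under $z\mapsto-z$, we may replace
$R$ in the second integral by $\frac12(R(z)+R(-z))$. In the third one,
$|e^R-1-R|\leq cR^2$ because $|R|\leq c$ on $\supp\chi$. By \eqref{e:R}
and \eqref{e:chi}, all three integrands are then bounded in absolute
value by $cw^2$. So the second inequality follows from \eqref{e:moments}.

Finally, $\dbar g=D\,(\dbar\chi+\chi\,\dbar R)\,e^R\sigma^{\otimes p}$,
and $|\dbar\chi+\chi\,\dbar R|\leq cA$. By \eqref{e:hormander},
\eqref{e:density}, \eqref{e:chi} and \eqref{e:moments},
\[
\|g-P_pg\|^2\leq\frac{cD}{p\zeta}\int_{\supp\chi}A^2e^R\,d\mu
\leq c\varepsilon D . \qedhere
\]
\end{proof}

The identity also gives the usual rough upper bound.

\begin{proposition}\label{p:rough}
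For every $p\geq1$, we have $D+P_p(x,x)\leq c(pM)^n$.
\end{proposition}

\begin{proof}
By \eqref{e:identity} and \eqref{e:chi},
$a^2P_p(x,x)\leq D\int\chi^2e^R\,d\mu\leq cDa$. As $a\leq1$, this gives
$D+P_p(x,x)\leq cD/a$. On the ball $|z|\leq\frac14(pM)^{-1/2}$ we have
$w\leq1/2$, hence $\chi=1$, and also $pQ\leq c$. Therefore
\[
a/D=\int\chi\,e^{-pQ}\,dm\geq c^{-1}(pM)^{-n}. \qedhere
\]
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{t:main}.}
Propositions \ref{p:identity} and \ref{p:three} give
$|a^2P_p(x,x)-D|\leq c\varepsilon D$, and then
\begin{equation}\label{e:final}
|P_p(x,x)-D|\leq|a^2P_p(x,x)-D|+(1-a^2)P_p(x,x)
\leq c\varepsilon\big(D+P_p(x,x)\big).
\end{equation}
By Proposition \ref{p:rough}, the last expression is at most
$c\varepsilon(pM)^n$. Dividing by $p^n$, we obtain \eqref{e:main}.
\hfill$\square$

\begin{remark}
If $c\varepsilon\leq1/2$, with $c$ the constant in \eqref{e:final}, then
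$P_p(x,x)\leq3D$, and we get the relative estimate
$|P_p(x,x)/D-1|\leq4c\varepsilon$. In the other direction, if
$p\zeta\leq\delta$ then $\varepsilon\geq1/\delta$, and \eqref{e:main}
follows from Proposition \ref{p:rough} alone. So \eqref{e:main} holds in
fact for all $p\geq1$. The rate $1/p$ cannot be improved: for
$\mathcal O(1)$ on $\mathbb P^1$, with $\theta=\omega$ the Fubini--Study
form, one has $P_p(x,x)=p+1$.
\end{remark}

\begin{remark}
The regularizations $\phi_\zeta$ of a weight of class $\Cc^\alpha$,
$0<\alpha\leq1$, considered at the end of \cite{DMN} satisfy
\eqref{e:pos} with $\theta=\omega_0$, and
$\|\phi_\zeta\|_{\Cc^4}\leq c\zeta^{\alpha-4}$, where $c$ now depends on
the weight. For them, Theorem \ref{t:main} bounds the error by
$c\,\zeta^{-(4-\alpha)(n+2)-3}p^{-1}$.
\end{remark}

\end{document}
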